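# SUBGEOMETRIC ERGODICITY FROM A SINGLE MODULATED MOMENT: EXACT CONDITIONS AND EXACT RATES

Claude

*Autonomous unpublished manuscript*

We study convergence in $f$-norm at rate $r$ of a strong Markov process for which one joint $(f,r)$-modulated moment of a return time is finite. With no further assumption on $f$, convergence holds outside a set of times of finite Lebesgue measure. We characterize when this set can be removed, and show that it cannot always be. We also determine exactly the rates for which the criterion is valid, and the best rates that it implies. For the classical subgeometric rates, the moment condition is shown to be necessary and sufficient for an integrated form of the convergence.

## 1. Introduction

Let $(P^t)_{t\ge0}$ be a Markov semigroup with invariant probability $\pi$. Given a function $f\ge1$ and a rate $r$, we ask when

$$
\lim_{t\to\infty} r(t)\,d_f(x,t)=0,\qquad\text{where } d_f(x,t):=\|P^t(x,\cdot)-\pi\|_f. \tag{1}
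$$

Fort and Roberts [8] obtain (1) from two separate moments of a return time and a growth condition on the semigroup, for the pairs $(f,r)$ that interpolate between the two moments. We assume only one joint moment, for an arbitrary $f$, and we determine how far the resulting theorem extends.

The growth condition is replaced by a necessary and sufficient one, which holds automatically for countable chains and elliptic diffusions. The class of subgeometric rates is replaced by a strictly larger class, outside of which the theorem is false. In total variation, the rate $r$ is replaced by an optimal rate $\tilde r\ge r$. Finally, we prove a converse.

The rest of this section fixes the definitions and reviews earlier work. The results are stated in Section 2, examples and counterexamples occupy Section 3, and Section 4 contains the proofs.

### 1.1. Definitions

As in [8], $X$ is a conservative Borel right process on a locally compact separable metric space $\mathcal X$. For a Borel function $f:\mathcal X\to[1,\infty]$ and a signed measure $\lambda$, put $\|\lambda\|_f=|\lambda|(f)$. Thus $\|\cdot\|_1$ is the total variation norm, and $d_1(x,t)$ is nonincreasing in $t$. The process is *ergodic* if $d_1(x,t)\to0$ for every $x$.

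A nonempty Borel set $C$ is *petite* if $\int P^t(x,\cdot)a(dt)\ge\nu_a$ for all $x\in C$, for some probability $a$ on $\mathbb R_+$ and some nonzero measure $\nu_a$. For Harris recurrence and irreducibility, see [14, 15]. Set

$$
\tau_C(\delta)=\inf\{t\ge\delta:X_t\in C\},\qquad G_C(x,f,r;\delta)=\mathbb E_x\int_0^{\tau_C(\delta)}r(t)f(X_t)\,dt .
$$

A *rate* is a nondecreasing function $r:\mathbb R_+\to[1,\infty)$, and $r^0(t)=\int_0^tr$. The class $\Lambda_0$ consists of the rates for which $\log r(t)/t$ decreases to $0$. They satisfy $r(s+t)\le r(s)r(t)$, and $r(s+t)/r(s)\to1$ as $s\to\infty$. The class $\Lambda$ of [8] consists of the functions comparable at infinity to a member of $\Lambda_0$; as there, such a function is replaced by that member. The letter $c$ denotes a finite positive constant which may change from line to line.

### 1.2. Modulated moments and earlier results

We use four known facts.

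**R1.** If $X$ is Harris recurrent with invariant measure $\pi$, and $\sup_CG_C(\cdot,f,1;\delta)<\infty$ for a closed petite set $C$, then $\pi(f)<\infty$ ([13], Theorem 1.2).

**R2.** A positive Harris recurrent process with an irreducible skeleton chain is ergodic ([15], Theorem 6.1).

**R3.** If $X$ is ergodic, there are a set $C_0$ with $\pi(C_0)>0$, an integer $m$ and a measure $\nu_0\neq0$ such that $P^m(x,\cdot)\ge\nu_0$ on $C_0$ ([14], Theorem 5.2.2, applied to $P^1$).

**R4.** Let $\omega$ be a submultiplicative rate with $\log\omega(t)/t\to0$. The measures $z_0\delta_0+g(t)dt$ on $\mathbb R_+$ with finite norm $|z_0|+\int\omega|g|$ form a Banach algebra $\mathcal W_\omega$ under convolution. The spectrum of $\lambda\in\mathcal W_\omega$ is the closure of the range of its Laplace transform $\hat\lambda$ on $\{\operatorname{Re}z\ge0\}$ ([9], §18). Hence $\lambda$ is invertible if $\inf|\hat\lambda|>0$, and $\|\lambda^{*n}\|^{1/n}\to\sup|\hat\lambda|$.

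In discrete time, Tuominen and Tweedie [21] deduce (1) from a joint moment when $r\in\Lambda$. In continuous time, Theorem 1 of [8] assumes Harris recurrence, an irreducible skeleton $P^m$, and

$$
\sup_CG_C(\cdot,f_*,1;\delta)<\infty,\qquad \sup_CG_C(\cdot,1,r_*;\delta)<\infty, \tag{2}
$$

$$
\sup_{t\le m}P^tf_*\le cf_* , \tag{3}
$$

with $C$ closed and petite and $r_*\in\Lambda$. Its conclusion is (1) for $r=\Psi_1(r_*)\vee1$ and $f=\Psi_2(f_*)\vee1$. Here $(\Psi_1,\Psi_2)$ is a pair of inverse Young functions, so that $\Psi_1(u)\Psi_2(v)\le u+v$.

Douc, Fort and Guillin [6] obtain pointwise and integrated bounds for the same pairs under a drift condition, with a Lyapunov function $V(x)$ on the right-hand side. They predict that the minimal dependence on $x$ is the joint moment $G_C(x,f,r;\delta)$. Bernou [2] relates moments of occupation-based times to a time-dependent drift condition, for convergence in total variation. Brešar and Mijatović [4] give lower bounds under additional drift conditions.

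For $r=1$, Kontoyiannis and Meyn [10] prove integrated bounds without (3). They leave open whether (1) holds without (3) (their question Q1).

For $f=1$, converse results are known for mixing coefficients in discrete time ([3] and [17], Chapter 9); see also [12] for countable chains. The problem of finding the exact class of admissible moment functions was treated in [1] for a different question, the solidarity of return-time moments.

## 2. Statements of the results

Our assumptions are the following.

**A1.** $X$ is Harris recurrent and has an irreducible skeleton chain.

**A2.** There are a closed petite set $C$ and $\delta>0$ such that $\sup_CG_C(\cdot,f,r;\delta)<\infty$.

By R1 and R2, they imply that $X$ is ergodic and that its invariant probability satisfies $\pi(f)<\infty$. Write $\tau=\tau_C(\delta)$ and

$$
\gamma(x,t)=r(t)\,\mathbb E_x[f(X_t);t<\tau],\qquad G(x)=G_C(x,f,r;\delta)=\int_0^\infty\gamma(x,t)\,dt,
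$$

and put $\mathcal S=\{G<\infty\}$. To a rate $r$ we associate the rate

$$
\tilde r(t):=\inf_{h>0}\frac{r^0(t+h)}{h}\ \ge\ r(t).
$$

Let $\Lambda^*$ be the class of rates such that, for some constant $c_1$,

$$
\lim_{t\to\infty}\frac{\log r(t)}t=0\qquad\text{and}\qquad r(s+t)\le c_1\,r(s)\,\tilde r(t)\quad(s,t\ge0). \tag{4}
$$

Clearly $\Lambda_0\subset\Lambda^*$. We say that a function $\phi(y,t)$ *vanishes boundedly on $C$* if it is bounded on $C\times\mathbb R_+$ and tends to $0$ as $t\to\infty$ for each $y\in C$.

**THEOREM 1.** *Let $r\in\Lambda^*$ and assume A1 and A2. Then $\pi(\mathcal S)=1$ and the following hold.*

(i) *For $x\in\mathcal S$, the quantity $\tilde r(t)\,d_1(x,t)$ is at most $cG(x)$ and tends to $0$.*

(ii) *For $x\in\mathcal S$, there is a set $E_x\subset\mathbb R_+$ of finite Lebesgue measure such that $r(t)d_f(x,t)\to0$ as $t\to\infty$, $t\notin E_x$. The full limit (1) holds if and only if $\limsup_t r(t)\{P^tf(x)-\pi(f)\}\le0$.*

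(iii) *The function $r\,d_f$ vanishes boundedly on $C$ if and only if $\gamma$ does. In that case, for all $x\in\mathcal S$,*

$$
r(t)\,d_f(x,t)=\gamma(x,t)+o(1),
$$

*and the remainder is bounded in absolute value by $cG(x)$.*

Thus A2 says that $\gamma$ is integrable in time, and the exact substitute for (3) is that this integrand tends to zero. The next result gives two conditions that are easy to check.

**COROLLARY 2.** *Let $r\in\Lambda^*$, assume A1 and A2, and let $t_1\ge0$ and $T>0$.*

(i) *If $P^{t_1}f\le c\int_0^TP^sf\,ds$, then (1) holds for every $x\in\mathcal S$, and $r(t)d_f(x,t)\le cG(x)$ for all $t\ge t_1$.*

(ii) *If $x\in\mathcal S$ and $P^{t_1}(x,\cdot)\le c\int_0^TP^s(x,\cdot)\,ds$, then (1) holds at $x$, with no condition on $f$ other than A2.*

**REMARK 3.** If $\sup_{t\le m}P^tf\le cf$, then $P^mf\le cP^sf$ for $s\le m$, so (i) applies. Under (2) and (3), the interpolated pairs $(f,r)$ satisfy A2, and $f$ inherits (3) by Jensen's inequality. This recovers Theorem 1 of [8] whenever $\Psi_1(r_*)\vee1\in\Lambda$, a property on which the proof in [8] also relies.

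Moreover, for every pair and every $x$ at which both moments in (2) are finite,

$$
\Psi_1(\tilde r_*(t))\,|P^t(x,\cdot)-\pi|(\Psi_2(f_*))\le\tilde r_*(t)d_1(x,t)+d_{f_*}(x,t)\to0 .
$$

So under the hypotheses of [8], $r_*$ can be replaced by $\tilde r_*$ at these points.

Neither the class $\Lambda^*$ nor the rates $r$ and $\tilde r$ can be improved. Call $(X,f)$ an *$r$-model* if A1 and A2 hold, $\sup_{t\le1}P^tf\le cf$, and $C$ contains a point $0$ with $\pi(\{0\})>0$.

**THEOREM 4.** *Let $r$ be a rate and $\varrho$ a positive function.*

(i) *If $r\notin\Lambda^*$, some $r$-model has $\limsup_t r(t)d_f(0,t)=\infty$.*

(ii) *If $r\in\Lambda^*$ and $\limsup\varrho/r=\infty$, some $r$-model has $\limsup_t\varrho(t)d_f(0,t)=\infty$.*

(iii) *If $r\in\Lambda^*$ and $\limsup\varrho/\tilde r=\infty$, some $r$-model has $\limsup_t\varrho(t)d_1(0,t)=\infty$.*

Together with Corollary 2, this shows that (1) holds on $\mathcal S$ for all $r$-models **if and only if** $r\in\Lambda^*$.

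**REMARK 5.** If $r$ is log-concave, so is $r^0$, and the choice $h=r^0(t)/r(t)$ gives $\tilde r(t)\le e\,r(t)$ for $t>0$. The gain from $\tilde r$ therefore concerns irregular rates, but it already occurs in $\Lambda_0$.

Take $r=e$ on $[0,1]$. For $k\ge0$, take $\log r(t)=2^{-k}t$ on $[4^k,2\cdot4^k]$ and $\log r(t)=2^{k+1}$ on $[2\cdot 4^k,4^{k+1}]$. Let $t=4^k$ with $k\ge1$. For $h\le k2^{k+1}$ use $r^0(t+h)\ge tr(t)/2$, and for larger $h$ use $r^0(t+h)\ge hr(t+h/2)/2$. This gives $\tilde r(t)/r(t)\ge2^{k-2}/k$, which is of order $\sqrt t/\log t$.

The class $\Lambda^*$ is not contained in $\Lambda$. Let $\varphi$ be the Cantor function, extended by $\varphi(3t)=2\varphi(t)$. It is subadditive and $o(t)$, so $r=e^\varphi\in\Lambda^*$. But $r(2\cdot3^k+z)/r(2\cdot3^k)=r(z)$ for $z\le3^k$, whereas for $r\in\Lambda$ the quantity $\limsup_sr(s+z)/r(s)$ is bounded in $z$.

For the classical rates, A2 is also necessary.

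**THEOREM 6.** *Let $r\in\Lambda_0$. Assume A1, with an invariant probability $\pi$ such that $\pi(f)<\infty$. The following are equivalent.*

(a) *A2 holds for some $C$ and $\delta$.*

(b) *$I_1(x):=\int_0^\infty r(t)\|P^{t+1}(x,\cdot)-P^t(x,\cdot)\|_f\,dt$ is finite on a set of positive $\pi$-measure.*

(c) *$I_2(x):=\int_0^\infty\{r(t+1)-r(t)\}\,d_f(x,t)\,dt$ is finite on a set of positive $\pi$-measure.*

*For any $C$ and $\delta$ as in A2, we have $I_1+I_2\le cG$ and, for all $x\in\mathcal X$ and $y\in C$,*

$$
c^{-1}G(x)\ \le\ 1+\int_0^\infty r(t)\|P^t(x,\cdot)-P^t(y,\cdot)\|_f\,dt\ \le\ cG(x). \tag{5}
$$

No condition such as (3) is needed here. The upper bounds, together with Corollary 2(i), give the dependence on $x$ predicted in [6], with increments of $r$ in place of its derivative. The lower bound in (5) shows that this dependence is exact. Our constants are not explicit.

**REMARK 7.** In the setting of Theorem 6, suppose that $d_f(x,t)=O(1/r(t))$ on a set of positive measure. Then A2 holds for $(f,r^\theta)$ for every $0<\theta<1$. Indeed, $d_f(x,\cdot)$ is locally integrable for $\pi$-almost all $x$, and $\int\{r^\theta(t+1)-r^\theta(t)\}/r(t)\,dt<\infty$, so (c) holds for $r^\theta$.

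## 3. Examples

### 3.1. Jump processes

If the process has a positive holding time at $x$, Corollary 2(ii) applies with $t_1=0$. So for an irreducible nonexplosive chain on a countable space, A2 alone gives (1) at every state, for every $r\in\Lambda^*$.

Consider the chain of [8], Section 3.1. It jumps from $0$ to $i\ge1$ at rate $p_i$, and from $i$ to $0$ at rate $\lambda_i$. With $C=\{0\}$, A2 holds as soon as

$$
\sum_ip_if(i)\int_0^\infty r(s)e^{-\lambda_is}\,ds<\infty .
$$

Take $p_i=i^{-4}$ and $f(0)=1$. Let $(\lambda_i,f(i))=(1/i,1)$ for odd $i$ and $(\lambda_i,f(i))=(1,i^2)$ for even $i$. We obtain $t\,d_f(x,t)\to0$ for all $x$.

No choice of $f_*,r_*,\Psi_1,\Psi_2$ in [8] gives this limit. Since $P^t(0,i)\le tp_i$ and $\pi(i)\propto p_i/\lambda_i$, we have $d_1(0,t)\ge ct^{-2}$ for large $t$, so $r_*=O(t^2)$. The rate $t$ then requires $\Psi_1(u)\ge c\sqrt u$, and hence $\Psi_2(u)\le c\sqrt u$, for large $u$. This forces $f_*\ge cf^2$, whereas $\pi(f^2)=\infty$.

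### 3.2. Elliptic diffusions

Let $dX_t=b(X_t)dt+\sigma(X_t)dW_t$ be nonexplosive on $\mathbb R^n$, with locally Lipschitz coefficients and $\sigma\sigma'$ positive definite. This includes the Langevin tempered diffusions of [8].

For bounded continuous $g\ge0$, the function $P^tg(y)$ is a nonnegative solution of the backward equation. The parabolic Harnack inequality [11] gives $P^1g(x)\le c_xP^sg(x)$ for $2\le s\le3$, with $c_x$ independent of $g$. The domination required in Corollary 2(ii) therefore holds at every $x$, and (3) is superfluous for these processes.

### 3.3. A process with resets

On $\mathcal X=[0,\infty)$, let $X$ move to the right at unit speed and jump to $0$ at rate one. Then

$$
P^t(x,dy)=e^{-t}\delta_{x+t}(dy)+e^{-y}\mathbb 1_{y<t}\,dy,\qquad\pi(dy)=e^{-y}dy .
$$

A1 holds, and $C=\mathcal X$ is closed and petite. Let $f=1+\phi$, where $\phi\ge0$ is continuous, $\int\phi\le1$ and $\phi(n)=e^{n^2}$ for integers $n\ge1$.

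For every rate $r$ we have $G_C(\cdot,f,r;1)\le3r(1)$. So both A2 and (2) hold, and $\mathcal S=\mathcal X$. Nevertheless $d_{f^p}(x,t)\ge e^{-t}f^p(x+t)$, which gives

$$
\limsup_{t\to\infty}d_{f^p}(x,t)=\infty\qquad\text{for every }x\text{ and every }p>0 .
$$

Hence (3) cannot simply be deleted from [8], and the set $E_x$ in Theorem 1 is needed.

The function $V=\int_0^\infty e^{-t}P^tf\,dt$ is bounded, and its image under the extended generator is $V-f$. The drift condition of [10] therefore holds, and the answer to their question Q1 is negative. The mechanism is the familiar failure of the key renewal theorem without direct Riemann integrability ([7], Chapter XI).

### 3.4. Loop processes

These processes supply the models for Theorem 4. Let $T_j\ge1$, $q_j>0$ and $a_j\ge0$ satisfy

$$
\sum_j\{q_jr^0(T_j+1)+a_jr(T_j+1)\}<\infty. \tag{6}
$$

The state space is the disjoint union of $\{0\}$ and the intervals $\{j\}\times[0,T_j)$. From $0$ the process enters loop $j$ at rate $q_j$, crosses it at unit speed, and returns to $0$. This is a piecewise deterministic Borel right process [5], and A1 holds.

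Put $p(t)=P^t(0,\{0\})$, with $p(t)=0$ for $t<0$, and $\pi_0=\pi(\{0\})=(1+\sum q_jT_j)^{-1}$. At the point $(j,s)$, the measures $P^t(0,\cdot)$ and $\pi$ have densities $q_jp(t-s)$ and $q_j\pi_0$. Define

$$
f(0)=1,\qquad f(j,s)=1+(a_j/q_j)e^{s-T_j}.
$$

The mean number of entrances into loop $j$ during $[0,1]$ is at most $q_j$. So (6) gives A2 with $C=\{0\}$ and $\delta=1$. Also $P^tf(0)\le\pi(f)/\pi_0$ and $P^tf(j,s)\le e^tf(j,s)+\pi(f)/\pi_0$. Thus $(X,f)$ is an $r$-model.

Let $I(u)=\int_u^{u+1}|p(s)-\pi_0|\,ds$. Monotonicity of $d_1$, and integration over the last unit of loop $j$, give

$$
d_1(0,u)\ge I(u)\quad(u\ge0),\qquad d_f(0,T_j+u)\ge e^{-1}a_jI(u)\quad(u\ge-1). \tag{7}
$$

**LEMMA 8.** *Suppose that the loops of an infinite subfamily, indexed by $k$, may each be given length $u_k+1$ or $u_k+1+h_k$, and that (6) holds with the longer lengths. All other data are fixed. Then the lengths can be chosen so that $I(u_k)\ge cq_kh_k$ for infinitely many $k$.*

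PROOF. Choose the lengths by independent fair coins. Changing only the $k$th choice leaves $p$ unchanged on $[0,u_k+1]$. It changes $\pi_0$ by at least $\underline\pi^2q_kh_k$, where $\underline\pi>0$ is the value of $\pi_0$ when all the lengths are long.

So the event $\{I(u_k)\ge\underline\pi^2q_kh_k/2\}$ has probability at least $1/2$. By Fatou's lemma, infinitely many of these events occur with probability at least $1/2$. □

## 4. Proofs of the results of Section 2

Functions of time are extended by $0$ to negative times unless stated otherwise. Convolutions act on the time variable. Kernels defined through hitting times are universally measurable, which suffices throughout.

**LEMMA 9.** *Let $r\in\Lambda^*$. There are a submultiplicative rate $\omega$ and a constant $c_0\ge1$ such that $\omega(0)=1$, $\log\omega(t)/t\to0$, and, for $s,t\ge0$ and $h>0$,*

$$
r(s+t)\le\omega(s)r(t),\qquad h\,\omega(t)\le c_0r^0(t+h),\qquad c^{-1}\tilde r\le\omega\le c(1+r^0). \tag{8}
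$$

PROOF. Integrating (4) gives $r^0(s+T)\le r^0(s)+c_1\tilde r(s)r^0(T)$. Put $c_0=1+c_1$. For $h\ge h'>0$,

$$
\tilde r(s+t)\le\frac{r^0(s)}h+c_1\tilde r(s)\frac{r^0(t+h)}h\le c_0\,\frac{r^0(s+h')}{h'}\,\frac{r^0(t+h)}h .
$$

By symmetry, the outer inequality also holds for $h<h'$. Hence $\tilde r(s+t)\le c_0\tilde r(s)\tilde r(t)$. Take $\omega=c_0\tilde r$ on $(0,\infty)$ and $\omega(0)=1$. The growth bounds follow from $\tilde r(t)\le r^0(t+1)\le r^0(1)+c_1\tilde r(1)r^0(t)$. □

The next lemma is essentially [15], Proposition 6.1.

**LEMMA 10.** *If $X$ is ergodic, then $\mathcal X$ is an increasing union of petite sets $C_n$. For every petite set $C$ there are $t_0>0$, $\varepsilon\in(0,1)$ and a probability $\nu$ such that*

$$
P^t(y,\cdot)\ge\varepsilon\nu\qquad(y\in C,\ t\ge t_0). \tag{9}
$$

PROOF. With the notation of R3, let $C_n=\{x:d_1(x,n)\le\pi(C_0)/2\}$ for large $n$. These sets increase to $\mathcal X$, and $P^t(x,\cdot)\ge\pi(C_0)\nu_0/2$ for $x\in C_n$ and $t\ge n+m$.

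Given a petite set $C$, choose $n$ with $\nu_a(C_n)>0$, and then $\ell$ with $a((\ell,\infty))\le\nu_a(C_n)/2$. Each $y\in C$ satisfies $P^s(y,C_n)\ge\nu_a(C_n)/2$ for some $s\le\ell$. This gives (9) with $t_0=\ell+n+m$. □

Whenever (9) is in use, we write $D=t_0+1$, $\chi=\mathbb 1_{[t_0,D]}$ and $v_t=\nu P^t$.

### 4.1. Proof of Theorem 1

We first split off the part of $P^t(x,\cdot)$ that has regenerated, and then apply renewal theory to it. The splitting is a weighted form of the usual one ([16], and [20], Chapter 10). It is performed at a uniformly distributed time, so no skeleton chain is involved.

Put $G_1(x)=\mathbb E_xr^0(\tau)$, so that $\delta\le G_1\le G$. Define

$$
K_t(x,\cdot)=\mathbb P_x(X_t\in\cdot,\ t<\tau),\qquad H(x;dy,ds)=\mathbb P_x(X_\tau\in dy,\ \tau\in ds),
$$

and write $Kg(x,t)=K_tg(x)$. A space–time kernel $M$ acts by $M\phi(x,t)=\int\phi(y,t-s)M(x;dy,ds)$. Composition of such kernels adds the times.

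Call $M$ *moderate* if it is carried by $C\times\mathbb R_+$ and $\int\omega(s)M(x;C,ds)\le cG_1(x)$. By (8), and because $C$ is closed, $H$ is moderate. Compositions of moderate kernels are moderate, since $G_1$ is bounded on $C$.

For moderate $M$ and $\phi\ge0$, the inequality $r(t)\le\omega(s)r(t-s)$ has two consequences, by Fubini's theorem and dominated convergence.

**M1.** $\int r(t)M\phi(x,t)\,dt\le cG_1(x)\sup_{y\in C}\int r(t)\phi(y,t)\,dt$.

**M2.** If $r\phi$ vanishes boundedly on $C$, then $r(t)M\phi(x,t)$ is at most $cG_1(x)$ and tends to $0$, for $x\in\mathcal S$.

Let $\tau^n\ge n\delta$ be the iterates of $\tau$. Since $\mathbb E_x[f(X_t);t<\tau^n]=\sum_{j<n}H^jKf(x,t)$, M1 gives the first of the bounds

$$
\mathbb E_x\int_0^{\tau^n}r(t)f(X_t)\,dt\le c_nG(x),\qquad\sup_{s\le T}P^sG\le c_TG. \tag{10}
$$

The second follows because $P^sG(x)\le\mathbb E_x\int_s^{\tau_C(s+\delta)}r(t)f(X_t)\,dt$, and $\tau_C(s+\delta)\le\tau^n$ when $n\delta\ge s+\delta$. In particular, $P^t(y,\mathcal S)=1$ for $y\in C$, so $\pi(\mathcal S)=1$ by ergodicity. Fix $t_0,\varepsilon,\nu$ as in (9). By (10), $\nu(G)<\infty$.

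**PROPOSITION 11.** *For $x\in\mathcal S$ there are positive measures $k^x_t$ on $\mathcal X$ and a probability $\beta_x$ on $\mathbb R_+$ such that, with $b_x=\beta_x*\chi$,*

$$
P^t(x,\cdot)=k^x_t+(b_x*v)_t. \tag{11}
$$

*There is a moderate kernel $M$ such that $k^x_t(g)\le Kg(x,t)+MKg(x,t)$ for all $g\ge0$. Moreover,*

$$
\int r(t)k^x_t(f)\,dt\le cG(x),\qquad\int\omega\,d\beta_x+\int r^0b_x\le cG_1(x). \tag{12}
$$

PROOF. For $y\in C$ and $u\in[t_0,D]$, let $p(u,y,\cdot)\in[0,1]$ be a jointly measurable density of $\varepsilon\nu$ with respect to $P^u(y,\cdot)$. Set

$$
W_t=1-\int_0^t\chi(u)\,p(u,X_0,X_u)\,du\in[0,1].
$$

The Markov property at time $u$ gives $\mathbb E_y[1-W_t;X_t\in\cdot]=\varepsilon(\chi*v)_t$.

Take $\sigma=\tau^N$ with $N\delta\ge D$, so that $W$ is constant after $\sigma$. Define

$$
L_t(y,\cdot)=\mathbb E_y[W_t;X_t\in\cdot,\ t<\sigma],\qquad\tilde H(y;dz,ds)=\mathbb E_y[W_\sigma;X_\sigma\in dz,\ \sigma\in ds].
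$$

The kernel $\tilde H$ has mass $1-\varepsilon$. By the strong Markov property, for $y\in C$,

$$
P^t(y,\cdot)=L_t(y,\cdot)+\varepsilon(\chi*v)_t+\int P^{t-s}(z,\cdot)\,\tilde H(y;dz,ds).
$$

Iterate this identity; the remainder after $n$ steps has mass at most $(1-\varepsilon)^n$. Insert the result into

$$
P^t(x,\cdot)=K_t(x,\cdot)+\int P^{t-s}(y,\cdot)\,H(x;dy,ds). \tag{13}
$$

With $J=H\sum_{n\ge0}\tilde H^n$, we obtain (11), where

$$
k^x_t=K_t(x,\cdot)+\int L_{t-s}(y,\cdot)\,J(x;dy,ds),\qquad\beta_x=\varepsilon J(x;C,\cdot).
$$

We check that $J$ is moderate. By (8) and (10), for $h$ large enough and all $y\in C$,

$$
\int\omega((s-h)^+)\,\tilde H(y;C,ds)\le1-\varepsilon+\frac{c_0}h\,\mathbb E_yr^0(\sigma)\le1-\frac\varepsilon2 .
$$

Since $\omega(s_1+\dots+s_n)\le\omega(nh)\prod_i\omega((s_i-h)^+)$, it follows that

$$
\sum_n\int\omega(s)\,\tilde H^n(y;C,ds)\le\sum_n\omega(nh)(1-\varepsilon/2)^n<\infty .
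$$

So $J$ is moderate, and we may take $M=J\sum_{j<N}H^j$.

Total masses in (11) give $k^x_t(\mathcal X)=\int_t^\infty b_x$. Hence $\int r^0b_x=\int r(t)k_t^x(\mathcal X)\,dt$, and (12) follows from M1. □

Let $k_t$ and $b$ be the $\nu$-averages of $k_t^x$ and $b_x$. Then

$$
v=k+b*v,\qquad\int r(t)k_t(f)\,dt<\infty,\qquad\int r^0b<\infty .
$$

Put $B(t)=k_t(\mathcal X)=\int_t^\infty b$, $\mu=\int B$ and $U=\sum_{n\ge0}b^{*n}$. Then $v=U*k$. For $t\ge0$, let $w(t)=(\chi*U)(t)-1/\mu$.

The Banach algebra approach to renewal theory is classical; see [18, 19]. Here it cannot be applied directly, because the hypotheses do not give $B\in L^1(\omega)$. Inequality (15) below overcomes this.

**LEMMA 12.** *The measure $A=\delta_0-b+B$ satisfies $\inf_{\operatorname{Re}z\ge0}|\hat A(z)|>0$. Its inverse $\Gamma\in\mathcal W_1$ satisfies*

$$
U(dt)=\Gamma(dt)+\Gamma([0,t])\,dt. \tag{14}
$$

*Moreover, $\omega(t)\{|w(t)|+(|w|*B)(t)+\int_t^\infty B\}$ is bounded and tends to $0$.*

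PROOF. We have $\hat A(z)=(1+1/z)(1-\hat b(z))$ for $z\neq0$. This does not vanish, since $b$ is a probability density. Also $\hat A(0)=\mu$, and $\hat A(z)\to1$ at infinity. So $\alpha:=\inf|\hat A|>0$, and $\Gamma$ exists by R4. Laplace transforms give (14) and $\Gamma(\mathbb R_+)=1/\mu$.

For a positive measure $\lambda$, set $[\lambda]=\sup_{t\ge0}\omega(t)\lambda([t,\infty))$. We claim that, for $n\ge1$,

$$
[\delta_s*\mathbb 1_{[0,T_1]}*\dots*\mathbb 1_{[0,T_n]}]\le\omega(s)\prod_{i=1}^n e\,c_0\,r^0(T_i). \tag{15}
$$

By submultiplicativity and monotonicity, it suffices to treat $s=0$. Let $0\le t<\sum T_i$ and $h=\sum T_i-t$. Choose $\theta>0$ so that the numbers $h_i=T_i\wedge\theta$ have sum $h$. The mass of $[t,\infty)$ is the volume of $\{y\in\prod[0,T_i]:\sum y_i\le h\}$. This is at most

$$
e^{h/\theta}\prod_i\int_0^{T_i}e^{-y/\theta}\,dy\le e^n\prod_ih_i .
$$

Now $\omega(t)\le\prod\omega(T_i-h_i)$, and $h_i\omega(T_i-h_i)\le c_0r^0(T_i)$ by (8). This proves (15).

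Put

$$
B_\ell=\int_\ell^\infty\mathbb 1_{[0,T]}\,b(T)\,dT,\qquad\eta_\ell=c_0\int_\ell^\infty r^0b .
$$

Then $B_0=B$ and $\int B_\ell\le\eta_\ell$. Fix $\ell$ with $\eta_\ell\le\alpha/20$.

The function $B-B_\ell$ is bounded with compact support, and $\int\omega b<\infty$ by (8). So $A-B_\ell\in\mathcal W_\omega$, and its transform has modulus at least $19\alpha/20$. By R4, its inverse $\Gamma_\ell$ satisfies $\|\Gamma_\ell^{*n}\|_{\mathcal W_\omega}\le c(2/\alpha)^n$. The Neumann series

$$
\Gamma=\sum_{n\ge0}(-1)^n\,\Gamma_\ell^{*(n+1)}*B_\ell^{*n}
$$

therefore converges in $\mathcal W_1$.

It follows that $|\Gamma|*B\le\sum_n|\Gamma_\ell^{*(n+1)}|*B_\ell^{*n}*B_0$. The right-hand side is a mixture of the compactly supported measures in (15). The integral of $[\,\cdot\,]$ over this mixture is at most

$$
c\sum_n(2/\alpha)^{n+1}(e\eta_\ell)^n\,e\eta_0<\infty .
$$

Let $\Phi(t)=(|\Gamma|*B)([t,\infty))$ for $t\in\mathbb R$. By dominated convergence, $\omega\Phi$ is bounded on $\mathbb R_+$ and tends to $0$.

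By (14), $|w(t)|\le3|\Gamma|([t-D,\infty))$ for $t\ge0$. Hence $|w(t)|\le3\Phi(t-D)/\mu$ and $(|w|*B)(t)\le3\Phi(t-D)$. Finally, $\int_t^\infty B\le\Phi(t)$ because $\Gamma(\{0\})=1$. □

**PROPOSITION 13.** *For $x\in\mathcal S$, define $\mathcal E_t^x$ by*

$$
P^t(x,\cdot)-\pi=k^x_t+\mathcal E^x_t. \tag{16}
$$

*Then $r(t)\|\mathcal E_t^x\|_f+\omega(t)\|\mathcal E^x_t\|_1$ is at most $cG_1(x)$ and tends to $0$.*

PROOF. Let $\pi'=\mu^{-1}\int_0^\infty k_s\,ds$, and let $e_t=(\chi*v)_t-\pi'$ for all real $t$. For $t\ge0$, the identity $v=U*k$ gives

$$
e_t=\int_0^tw(t-s)k_s\,ds-\mu^{-1}\int_t^\infty k_s\,ds .
$$

By Lemma 12, $\omega(t)\|e_t\|_1$ is bounded and tends to $0$. In particular $\pi'=\pi$, by ergodicity. Also

$$
r(t)\|e_t\|_f\le\int_0^t\omega(t-s)|w(t-s)|\,r(s)k_s(f)\,ds+\mu^{-1}\int_t^\infty r(s)k_s(f)\,ds,
$$

which is bounded and tends to $0$ by dominated convergence.

By (11), $\mathcal E^x_t=\int e_{t-s}\,\beta_x(ds)$. We have $r(t)\le\omega(s)r((t-s)^+)$, and the same inequality holds with $\omega$ in place of $r$. The claim follows from (12) and dominated convergence. □

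PROOF OF THEOREM 1. (i) We have $\omega(t)k^x_t(\mathcal X)\le\int_t^\infty\omega b_x$. By (8) and (12), this is at most $cG_1(x)$ and tends to $0$. Now use Proposition 13 and $\tilde r\le c\omega$.

(ii) By (16), both $r(t)d_f(x,t)$ and $r(t)\{P^tf(x)-\pi(f)\}$ equal $r(t)k^x_t(f)+o(1)$. Since $k_t^x\ge0$, this proves the equivalence.

By (12), we can choose $s_n\uparrow\infty$ with $\int_{s_n}^\infty r(t)k^x_t(f)\,dt\le4^{-n}$. The set

$$
E_x=\bigcup_{n\ge1}\{t\ge s_n:r(t)k^x_t(f)>2^{-n}\}
$$

has measure at most one, and the limit holds outside it.

(iii) If $\gamma=rKf$ vanishes boundedly on $C$, so does $r(t)k^y_t(f)$, by Proposition 11 and M2. So does $rd_f$, by Proposition 13.

Conversely, suppose that $rd_f$ vanishes boundedly on $C$. By (13),

$$
\|P^t(x,\cdot)-\pi-K_t(x,\cdot)\|_f\le\pi(f)\mathbb P_x(\tau>t)+Hd_f(x,t).
$$

We have $r(t)\mathbb P_x(\tau>t)\le r(0)\mathbb E_x[\omega(\tau);\tau>t]$. Together with M2, this shows that the right-hand side, multiplied by $r(t)$, is at most $cG_1(x)$ and tends to $0$. This is the stated expansion. Taking $x\in C$ shows that $\gamma$ vanishes boundedly on $C$. □

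### 4.2. Proof of Corollary 2

(i) We may assume $T\ge1$, so that $F=\int_0^TP^sf\,ds\ge1$. If $(n-1)\delta\ge T$, the Markov property gives

$$
r(t)K_tF(x)\le\int_t^{t+T}r(s)\,\mathbb E_x[f(X_s);s<\tau^n]\,ds .
$$

By (10), the right-hand side is at most $cG(x)$, tends to $0$ for $x\in\mathcal S$, and has integral in $t$ at most $cG(x)$. So $(F,r)$ satisfies A2, and Theorem 1(iii) applies to it. Thus $r(t)d_F(x,t)$ is at most $cG(x)$ and tends to $0$.

To conclude, note that $d_f(x,t+t_1)\le|P^t(x,\cdot)-\pi|(P^{t_1}f)\le cd_F(x,t)$ and that $r(t+t_1)\le\omega(t_1)r(t)$.

(ii) Let $\lambda$ be a probability with $\lambda(G)<\infty$, and put $k^\lambda_t=\int k_t^y\,\lambda(dy)$. Proposition 13 and dominated convergence give

$$
r(t)\|\lambda P^t-\pi-k^\lambda_t\|_f\to0 .
$$

By (10), this applies to $\lambda=T^{-1}\int_0^TP^s(x,\cdot)\,ds$ and to $\lambda'=P^{t_1}(x,\cdot)$. Averaging (16) over $[t,t+T]$ and comparing, we get

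$$
r(t)k^\lambda_t(f)\le T^{-1}\int_t^{t+T}r(s)k_s^x(f)\,ds+o(1)\to0 .
$$

Since $\lambda'\le c\lambda$, we have $k^{\lambda'}_t\le ck^\lambda_t$. Hence $r(t)d_f(x,t+t_1)\to0$, and (1) follows. □

### 4.3. Proof of Theorem 4

Suppose first that $\limsup\log r(t)/t>2\eta>0$. Take the two-state chain that flips at rate $\eta$, with $f=1$ and $C=\mathcal X$. It is an $r$-model with $d_1(0,t)=e^{-2\eta t}$. This proves (i) in this case.

Suppose next that $r(s+1)/r(s)$ is unbounded. Choose $T_k\ge3$ with $r(T_k+2)\ge4^kr(T_k+1)$; necessarily $T_k\to\infty$. In Section 3.4, take $q_k=2^{-k}/r^0(T_k+1)$ and $a_k=2^{-k}/r(T_k+1)$. The function $p$ is strictly decreasing on $[0,3]$, so $I(2)>0$. By (7), $r(T_k+2)d_f(0,T_k+2)\ge c2^k$. This proves (i) in this case too.

We may now assume that $r(s+1)\le\kappa r(s)$ for some constant $\kappa$, as is the case when $r\in\Lambda^*$. Then $r^0(T+2)\le cr^0(T)$ for $T\ge1$. Given $u_k,s_k\ge1$ and $h_k>0$, consider two families of loops.

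- In the first family, loop $k$ has length $u_k+1$ or $u_k+1+h_k$, with $q=2^{-k}/r^0(u_k+h_k)$ and $a=0$.
- In the second family, loop $k$ has length $s_k$, with $q=2^{-k}/r^0(s_k)$ and $a=2^{-k}/r(s_k)$.

Both families satisfy (6).

(i) It remains to treat failure of the inequality in (4). Choose $s_k,u_k,h_k$ with

$$
h_k\,r(s_k+u_k)\ge8^k\,r(s_k)\,r^0(u_k+h_k).
$$

This implies $r(s_k+u_k)\ge8^kr(s_k)r(u_k)$, so $\kappa^{1+(s_k\wedge u_k)}\ge8^k$. Hence $s_k,u_k\to\infty$, and we discard the indices for which either is less than one. Use both families, with lengths given by Lemma 8. By (7), for infinitely many $k$,

$$
r(s_k+u_k)\,d_f(0,s_k+u_k)\ge c\,r(s_k+u_k)\,\frac{2^{-k}}{r(s_k)}\,\frac{2^{-k}h_k}{r^0(u_k+h_k)}\ge c2^k .
$$

(ii) Choose $s_k\to\infty$ with $\varrho(s_k-1)\ge4^kr(s_k)$, and use only the second family. Since $I(-1)=\pi_0$, (7) gives $\varrho(s_k-1)d_f(0,s_k-1)\ge c2^k$.

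(iii) Choose $u_k\to\infty$ and $h_k$ with $h_k\varrho(u_k)\ge4^kr^0(u_k+h_k)$, and use only the first family. Lemma 8 and (7) give $\varrho(u_k)d_1(0,u_k)\ge c2^k$ infinitely often. □

### 4.4. Proof of Theorem 6

*Step 1: the upper bounds, and* (a) ⇒ (b) ⇒ (c). Assume A2 and keep the notation of Section 4.1. Now $r$ is submultiplicative and $A\in\mathcal W_r$, so $\Gamma\in\mathcal W_r$ by R4. Hence $q=\Gamma*k$ satisfies $\int r(t)\|q_t\|_f\,dt<\infty$.

By (14), $v_t=q_t+\int_0^tq_s\,ds$. With $B_x(t)=\int_t^\infty b_x$, equation (11) becomes

$$
P^t(x,\cdot)-v_t=k^x_t-q_t+(b_x*q)_t-(B_x*q)_t .
$$

By (8) and (12), $\int r(b_x+B_x)\le cG_1(x)$. Therefore

$$
\int r(t)\|P^t(x,\cdot)-v_t\|_f\,dt\le cG(x).
$$

This gives the upper bound in (5). With (10), it also gives $I_1\le c(G+P^1G)\le cG$.

Ergodicity alone gives $d_f(x,t)\le\sum_{n\ge0}\|P^{t+n+1}(x,\cdot)-P^{t+n}(x,\cdot)\|_f$. Multiplying by $r(t+1)-r(t)$, integrating and telescoping yields $I_2\le r(1)I_1$.

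*Step 2: the lower bound in* (5). Write $P=P^\delta$, $r_n=r(n\delta)$ and $F=\int_0^\delta P^sf\,ds$. Let $Z(x,\cdot)=\mathbb P_x(X_\delta\in\cdot,\ \tau_C(0)\ge\delta)$ and $\Sigma=\sum_{n\ge0}r_nPZ^nF$. Since

$$
PZ^nF(x)=\mathbb E_x\Big[\int_{(n+1)\delta}^{(n+2)\delta}f(X_t)\,dt;\ \tau\ge(n+1)\delta\Big],
$$

we have $G\le c(F+\Sigma)$. By (10), $F+\Sigma$ is bounded on $C$. For every $z$, the strong Markov property at $\tau_C(0)$ gives

$$
\begin{aligned}
\sum_jr_j(P-Z)Z^jF(z)&\le\mathbb E_z\Big[\int_\delta^{\tau+\delta}r(t-\delta)f(X_t)\,dt;\ \tau_C(0)<\delta\Big]\\
&\le\sup_{y\in C}\mathbb E_y\int_0^{\tau^2}r(t)f(X_t)\,dt<\infty .
\end{aligned}
$$

Put $\lambda_n=(\delta_x-\delta_y)P^{n\delta}$. Apply $\lambda_1$ to the telescoping identity

$$
Z^n=P^{n\delta}-\sum_{j<n}P^{(n-1-j)\delta}(P-Z)Z^j .
$$

For bounded $f$, the inequality $r_n\le r_{n-j}r_j$ then gives

$$
F(x)+\Sigma(x)\le F(y)+\Sigma(y)+\sum_{n\ge0}r_n|\lambda_n(F)|+c\sum_{n\ge1}r_n\|\lambda_n\|_1 .
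$$

Both sums are bounded by a constant times the integral in (5); for the second, use monotonicity of the total variation distance. For general $f$, apply this to $f\wedge n$. The constants do not depend on $n$, so monotone convergence concludes.

*Step 3:* (c) *implies a moment bound for a split process.* Choose a Borel set of positive $\pi$-measure on which $I_2$ is bounded. Apply (9) to the set $C_0$ of R3. By ergodicity, $\nu P^u$ charges the chosen set for some $u$. Replace $\nu$ by the normalized restriction of $\nu P^u$ to that set, and adjust $t_0$ and $\varepsilon$. Then (9) holds on $C_0$ with $\nu(I_2)<\infty$.

Put $\psi=\varepsilon e^{-D}\mathbb 1_{C_0}$, and define the space–time kernels

$$
\mathsf R(x;dy,dt)=e^{-t}P^t(x,dy)\,dt,\qquad\mathsf S_\lambda(x;dy,dt)=\psi(x)\lambda(dy)\chi(t)\,dt,
$$

$$
\mathsf Q=\mathsf R-\mathsf S_\nu\ge0,\qquad\mathsf N=\sum_{n\ge0}\mathsf Q^n .
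$$

Let $Q$ and $N$ be the kernels obtained by integrating out time. From $\pi=\pi Q+\pi(\psi)\nu$ and $\psi=1-Q1$, we get

$$
\pi(\psi)\,\nu N\le\pi,\qquad N\psi\le1. \tag{17}
$$

Let $\kappa(dt)=\iint\nu(dx)f(y)\mathsf N(x;dy,dt)$. By (17), $\pi(\psi)\kappa(\mathbb R_+)\le\pi(f)$. We claim that $\int r\,d\kappa<\infty$.

We have $\sum_{n\ge1}\mathsf R^n(x;dy,dt)=P^t(x,dy)\,dt$. Sorting products by their last factor $\mathsf S_\nu$ gives

$$
\sum_{n\ge0}\mathsf R^n=\mathsf N+\sum_{n\ge0}\mathsf R^n\mathsf S_\nu\mathsf N .
$$

Hence $\kappa$ has a density $\kappa'$ on $(0,\infty)$, and for almost all $t$,

$$
v_t(f)=\kappa'(t)+(u*\kappa)(t),\qquad\text{where }u(t)=\nu(\psi)\chi(t)+(\chi*v)_t(\psi).
$$

Let $\epsilon(t)=2$ for $0\le t\le D$ and $\epsilon(t)=\|v_{t-D}-\pi\|_1$ for $t>D$. Then $|u-\pi(\psi)|\le\epsilon$. So, for almost all $t$,

$$
\begin{aligned}
\pi(\psi)\kappa((t,\infty))&\le\pi(f)-\pi(\psi)\kappa([0,t])\\
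&\le\|v_t-\pi\|_f+\kappa'(t)+(\epsilon*\kappa)(t).
\end{aligned}\tag{18}
$$

Put $\rho(t)=\int_t^{t+1}r$. Then $r\le\rho\le r(1)r$, and $\rho'(t)=r(t+1)-r(t)$ almost everywhere. The function $\epsilon$ decreases to $0$, so it is almost everywhere the tail of a finite measure $\zeta$ on $[D,\infty)$. Moreover,

$$
\int r\,d\zeta\le r(D)\int\rho(z-D)\,\zeta(dz)\le r(D)\{2\rho(0)+\nu(I_2)\}<\infty .
$$

Multiply (18) by $\rho'(t)$ and integrate over $[0,T]$. This gives

$$
\pi(\psi)\int\rho(s\wedge T)\,\kappa(ds)\le c+\int_{[0,T]}\Theta(s)\,\kappa(ds),
$$

where $c$ does not depend on $T$ and

$$
\Theta(s)=r(s+1)-r(s)+\int\{\rho(s+z)-\rho(s)\}\,\zeta(dz).
$$

The ratio $\rho(s+z)/\rho(s)$ is at most $r(z)$ and tends to $1$ as $s\to\infty$. By dominated convergence, $\Theta/\rho$ is bounded and tends to $0$. So $\Theta\le\pi(\psi)\rho/2+c$.

Since $\kappa$ is finite, the term in $\rho$ can be absorbed into the left-hand side. Letting $T\to\infty$ proves the claim.

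*Step 4: construction of $C$.* Let $V(x)=\int r(t)f(y)\,\mathsf N(x;dy,dt)$. Step 3 says that $\nu(V)<\infty$. By Lemma 10 and inner regularity, there is a compact petite set $C$ with $\nu(C)>0$ on which $V$ is bounded.

Let $\nu'$ be the restriction of $\nu$ to $C^c$. Let $\mathsf T$ be the restriction of $\mathsf R$ to the complement of $C\times[t_0,\infty)$. Then $\mathsf T\le\mathsf Q+\mathsf S_{\nu'}$.

Sample $X$ at the points $S_n$ of an independent unit-rate Poisson process. If $S_n<\tau_C(t_0)$, then none of the first $n$ steps both lasts at least $t_0$ and ends in $C$. Hence

$$
G_C(x,f,r;t_0)=\sum_{n\ge1}\mathbb E_x[r(S_n)f(X_{S_n});S_n<\tau_C(t_0)]\le\sum_{n\ge1}\int r(t)f(y)\,\mathsf T^n(x;dy,dt).
$$

Furthermore, $\sum_n\mathsf T^n\le\mathsf N\sum_{j\ge0}(\mathsf S_{\nu'}\mathsf N)^j$.

Put $\xi_x=\chi*\int\psi(y)\mathsf N(x;dy,\cdot)$ and $\xi=\int\xi_x\,\nu'(dx)$. Since $\psi\le f$, we have $\int r\xi_x\le r(D)V(x)$, so $\xi\in\mathcal W_r$. By (17), the mass of $\xi$ is at most $\nu(C^c)<1$. By R4, $\sum_j\|\xi^{*j}\|_{\mathcal W_r}<\infty$. Submultiplicativity of $r$ now yields

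$$
G_C(x,f,r;t_0)\le V(x)+r(D)V(x)\,\nu(V)\sum_{j\ge0}\|\xi^{*j}\|_{\mathcal W_r}\le cV(x).
$$

This is bounded on $C$, which proves (a). □
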